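\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}

\title{CONNECTIVITY AND THE BASIS NUMBER\\ OF 1-PLANAR GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{basis number} $b(G)$ of a graph $G$ is the least $\ell$ for which the cycle space of $G$ has a basis that uses each edge at most $\ell$ times. Bazargani, Biedl, Bose, Maheshwari and Miraftab proved that it is unbounded on 1-planar graphs, and asked whether high connectivity makes it bounded. We find the exact threshold: 4-connected 1-planar graphs have bounded basis number, while 3-connected ones can have basis number $\Theta(\log n)$. More generally, if $G$ is drawn with at most $k$ crossings per edge and some plane spanning subgraph has $d$ components, then $b(G)=O_k(\log(d+1))$, and the dependence on $d$ is optimal. We also answer two further questions of the same authors. Their upper bound of 4 improves to the optimal value 3 for locally maximal 1-planar graphs, and it is attained by a poppy 1-planar graph.
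\end{abstract}

\section{Introduction}

The Eulerian subgraphs of a graph $G$ form a vector space $\cC(G)$ over $\mathbb{F}_2$, the cycle space. (See Section~\ref{sec:prelim} for definitions.) The basis number $b(G)$, introduced by Schmeichel~\cite{Sch}, measures how evenly a basis of this space can be spread over the edges. Its origin is the following classical result.

\begin{lem}[Mac Lane~\cite{Mac}]
A graph $G$ is planar if and only if $b(G)\le 2$.
\end{lem}

Much has recently been learned about larger values. Freedman and Hastings~\cite{FH} proved that $n$-vertex graphs have basis number $O(\log^2 n)$, and Lehner and Miraftab~\cite{LM} obtained $O(\log^2 g)$ for graphs of genus $g$. Knauer~\cite{Kna} improved these bounds to the optimal $O(\log n)$ and $O(\log g)$. Miraftab, Morin and Yuditsky~\cite{MMY} bounded the basis number in terms of pathwidth. Geniet and Giocanti~\cite{GG} bounded it in terms of treewidth, and then on every proper minor-closed class.

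The 1-planar graphs, which can be drawn with at most one crossing on each edge, exclude no minor. Their basis number was studied by Bazargani, Biedl, Bose, Maheshwari and Miraftab~\cite{BBBMM}, whose work is the starting point of this paper. They showed that it is unbounded. They also showed that it is at most 4 if the uncrossed edges form a connected spanning subgraph, which covers the locally maximal and the poppy 1-planar graphs, and that it is at most 3 under stronger conditions on the crossings. Their graphs of large basis number are subdivisions and hence not 3-connected. This led them to ask whether highly connected 1-planar graphs have bounded basis number \cite[Section~5]{BBBMM}. As far as we know, the best bound for these graphs has been the general $O(\log n)$.

Our main result answers this question and identifies the connectivity that is needed. \emph{There is an absolute constant $C$ such that every 4-edge-connected 1-planar graph has basis number at most $C$} (Theorem~\ref{thm:four}). In contrast, there are 3-connected cubic 1-planar graphs with basis number $\Omega(\log n)$ (Theorem~\ref{thm:three}).

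The upper bound comes from a statement about drawings with at most $k$ crossings per edge, for any fixed $k$. Where \cite{BBBMM} uses a spanning tree that is crossed by no edge at all, we only need a spanning tree that does not cross itself. A spanning forest of this kind with $d$ components gives the bound $O_k(\log(d+1))$ (Theorem~\ref{thm:forest}). The key step is to partition the non-tree edges into boundedly many classes, each of which is governed by an auxiliary graph of bounded treewidth. The theorem of Geniet and Giocanti then applies to each class.

We also determine the best constants in the bound of 4 mentioned above, as asked in \cite[Section~4.4]{BBBMM}. Every locally maximal 1-planar graph, and so every maximal 1-planar graph, has basis number at most 3 (Theorem~\ref{thm:locmax}). On the other hand, some poppy 1-planar graph has basis number 4 (Theorem~\ref{thm:examples}).

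Section~\ref{sec:tools} contains the tools that do not involve drawings. Section~\ref{sec:main} proves the results above, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and loopless, and loops created by contractions are discarded. Parallel edges are allowed, except in Section~\ref{sec:locmax}. Logarithms are to base 2, and parts of a partition may be empty.

\paragraph{Cycle space.}
We identify subgraphs with their edge sets and write $+$ for symmetric difference. A subgraph is \emph{Eulerian} if all its degrees are even, and $\cC(G)$ is the space of these subgraphs. If $G$ is connected, then $\cC(G)$ has dimension $\beta(G)=|E(G)|-|V(G)|+1$, and the fundamental cycles of any spanning tree form a basis.

\paragraph{Basis number.}
The \emph{charge} of an edge in a family of subgraphs is the number of members that contain it, counted with multiplicity. An \emph{$\ell$-basis} is a basis of $\cC(G)$ with all charges at most $\ell$, and $b(G)$ is the least $\ell$ for which one exists. Every generating family contains a basis, so for upper bounds it suffices to find a generating family with small charges. Splitting the members into edge-disjoint cycles shows that some $b(G)$-basis consists of cycles. We use the following known results.

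\begin{fact}[{\cite[Sections~2 and~3]{BBBMM}}]\label{fact:basic}
The basis number of a graph is the maximum over its blocks. Contracting an edge does not increase it, and subdividing an edge does not change it. Duplicating an edge of $G$ gives a graph with basis number at most $\max\{b(G),2\}$.
\end{fact}

\begin{thm}[{Geniet and Giocanti \cite[Theorem~1.5]{GG}}]\label{thm:GG}
There is a function $f$ such that every graph of treewidth at most $w$ has basis number at most $f(w)$.
\end{thm}

This is stated in \cite{GG} for simple graphs, and Fact~\ref{fact:basic} extends it to graphs with parallel edges.

\begin{thm}[{Knauer \cite[Theorem~1.1]{Kna}}]\label{thm:Knauer}
There is a constant $c\ge1$ such that every multigraph with $n\ge2$ vertices has basis number at most $c\log n$.
\end{thm}

\paragraph{Treewidth.}
We need only standard properties of the treewidth $\tw(G)$. It ignores parallel edges, does not increase when taking minors, and grows by at most 1 when an edge is added. If two graphs intersect in exactly one edge and its ends, then the treewidth of their union is the larger of the two treewidths. The graph $G\boxtimes K_2$ has two adjacent vertices $v^1,v^2$ for each vertex $v$ of $G$, and all four edges $u^iv^j$ for each edge $uv$ of $G$. Doubling every bag shows that $\tw(G\boxtimes K_2)\le 2\tw(G)+1$.

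\paragraph{Drawings.}
We draw graphs on the sphere. Edges are simple curves that have no vertex in their interior. There are finitely many points where interiors of edges meet, and at each of them exactly two edges cross. A \emph{$k$-plane graph} is a graph drawn with at most $k$ crossings on each edge, and a \emph{$k$-planar graph} is one that has such a drawing. For $k=1$ we assume, as usual, that edges with a common end do not cross. A graph is \emph{IC-planar} if it has a 1-plane drawing in which each vertex is incident with at most one crossed edge.

A subgraph of a drawn graph is \emph{plane} if no two of its edges cross each other. Its edges may still be crossed by other edges. The \emph{skeleton} is the spanning subgraph formed by the edges that are not crossed at all. The \emph{cells} are the connected regions of the complement of the drawing.

Suppose that $u_0u_2$ and $u_1u_3$ cross at a point $x$ of a 1-plane graph. We call these two edges the \emph{diagonals} of $x$, and we call the pairs $u_iu_{i+1}$ (indices modulo 4) its \emph{sides}. As in \cite{BBBMM}, a 1-plane graph is
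\begin{itemize}
\item \emph{locally maximal} if every side of every crossing is an edge;
\item \emph{full-crossing} if, moreover, every side $u_iu_{i+1}$ of every crossing $x$ bounds a cell together with the half-edges $u_ix$ and $xu_{i+1}$;
\item \emph{poppy} if, for every crossing $x$, the boundaries of the four cells at $x$ combine into a simple cycle of the skeleton once the half-edges at $x$ are removed.
\end{itemize}

\section{Operations and decompositions}\label{sec:tools}

\subsection{Deleting edges}

Geniet and Giocanti \cite[Section~2.2]{GG} showed that deleting $r$ edges multiplies the basis number by at most $r+1$. We need a logarithmic factor instead.

\begin{lem}\label{lem:delete}
If $D$ is a set of $r\ge1$ edges of $G$, then $b(G-D)\le c\log(2r)\,b(G)$, where $c$ is the constant of Theorem~\ref{thm:Knauer}.
\end{lem}

\begin{proof}
Let $\cB$ be a $b(G)$-basis that consists of cycles, and let $U$ be the set of ends of the edges in $D$. For each $C\in\cB$ that meets $D$, the edges of $C\setminus D$ form disjoint paths with ends in $U$. Let $A$ be the multigraph on $U$ with one edge for each such path of each such $C$. Sending every edge of $A$ to its path defines a linear map $\psi\colon\cC(A)\to\cC(G-D)$. Let $\cB'$ consist of the members of $\cB$ that avoid $D$, together with the image under $\psi$ of a $b(A)$-basis of $A$.

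Write any $Z\in\cC(G-D)$ as a sum of members of $\cB$, and let $C_1,\dots,C_t$ be the summands that meet $D$. The edges of $A$ that come from $C_i$ have the same odd-degree vertices as $C_i\cap D$. Since $\sum_i (C_i\cap D)=\emptyset$, the edges of $A$ that come from $C_1,\dots,C_t$ form an Eulerian subgraph. Its image is $\sum_i C_i$. Hence $\cB'$ generates $\cC(G-D)$.

Each member of $\cB$ through an edge $e\notin D$ accounts for at most $\max\{1,b(A)\}$ members of $\cB'$ through $e$. As $|U|\le 2r$, Theorem~\ref{thm:Knauer} gives the bound.
\end{proof}

\subsection{Paths with chords}

A path with non-crossing chords is outerplanar. We now consider chords that are obtained by composing $q$ non-crossing systems. Two pairs of real numbers \emph{interleave} if they can be written as $\{a,b\}$ and $\{a',b'\}$ with $a<a'<b<b'$.

\begin{defn}
A \emph{$q$-chain} consists of a finite set $E$, a finite set $X\subset\R$, and injective maps $x_0,\dots,x_q\colon E\to X$ such that, for each $i\in\{1,\dots,q\}$, no two of the pairs $\{x_{i-1}(e),x_i(e)\}$ with $e\in E$ interleave. These pairs are the \emph{$i$th links}. The images of different maps may intersect.

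For $F\subseteq E$, the graph $\Gamma(F)$ consists of the path that visits $X$ in increasing order, together with a \emph{chord} $x_0(e)x_q(e)$ for each $e\in F$ with $x_0(e)\ne x_q(e)$. The set $F$ is \emph{split} if there is a point $m\in\R\setminus X$ that lies between $x_0(e)$ and $x_q(e)$ for all $e\in F$.
\end{defn}

Our aim is to partition $E$ into boundedly many sets $F$ for which $\Gamma(F)$ has bounded treewidth. We first reduce this task to split sets. The greedy merging of intervals in the proof follows an idea of Guillemot and Marx~\cite{GM}, which also underlies twin-width~\cite{BKTW}.

\begin{lem}\label{lem:split}
Consider a $q$-chain with $q\ge1$, and let $w\ge1$. Suppose that every split subset of $E$ can be partitioned into $K$ sets $F$ with $\tw(\Gamma(F))\le w$. Then $E$ can be partitioned into $(8q)^qK$ sets $F$ with $\tw(\Gamma(F))\le w+1$.
\end{lem}

\begin{proof}
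Elements with $x_0(e)=x_q(e)$ have no chord and can be put into any part, so we assume that there are none.

\medskip\noindent\textbf{Step 1: a hierarchy of intervals.}
Given a partition of $X$ into $t\ge2$ non-empty intervals, call two distinct intervals \emph{adjacent} if some link has a point in each. For fixed $i$, the adjacencies created by the $i$th links do not interleave, so they form an outerplanar graph with at most $2t-3$ edges. The adjacency graph therefore has fewer than $2q(t-1)$ edges. Summing over the $t-1$ pairs of consecutive intervals counts each degree at most twice. So some two consecutive intervals have degree sum less than $8q$.

Start from the partition into single points, where all degrees are at most $2q$, and repeatedly merge such a pair until only $X$ remains. The merged interval has degree less than $8q$, and no other degree increases. Thus all degrees stay below $8q$ throughout. Call the intervals that occur in this process \emph{nodes}. Any two nodes are nested or disjoint.

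The \emph{home} of $e\in E$ is the smallest node that contains both ends of its chord. Let $E_I$ be the set of elements with home $I$. Their chords join the two intervals that were merged to form $I$, so $E_I$ is split.

\medskip\noindent\textbf{Step 2: colouring the nodes.}
For a node $I$, let $A(I)$ be the set of homes of those elements whose chord has exactly one end in $I$. Every node in $A(I)$ properly contains $I$. Fix a partition from the process in which $I$ occurs. If the chord of $e$ has exactly one end in $I$, then following the links of $e$ shows that its other end lies in an interval $J\neq I$ at distance at most $q$ from $I$ in the adjacency graph. The home of $e$ is the smallest node containing $I\cup J$, so it is determined by $J$. Hence
\[
|A(I)|\le\sum_{i=1}^q(8q-1)^i<(8q)^q .
\]
Going through the nodes by decreasing size, we can therefore colour them with $(8q)^q$ colours so that no node $I$ has the colour of a node in $A(I)$.

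\medskip\noindent\textbf{Step 3: gluing.}
Partition each $E_I$ into sets $E_{I,1},\dots,E_{I,K}$ with $\tw(\Gamma(E_{I,j}))\le w$. Fix a colour and an index $j$. We claim that $\tw(\Gamma(F))\le w+1$ whenever $F$ is a union of sets $E_{I,j}$ over nodes $I$ of this colour. The lemma follows by taking the union over all nodes of the colour.

We use induction on the number of non-empty sets in the union. If there are none, then $\Gamma(F)$ is a path. Otherwise let $I$ be an inclusion-minimal node that contributes a non-empty set. By the colouring, no chord of $F$ has exactly one end in $I$. By minimality, the chords of $F$ with both ends in $I$ are exactly those of $E_{I,j}$. Let $u$ and $v$ be the first and last points of $I$, and consider two graphs:
\begin{itemize}
\item the subgraph of $\Gamma(E_{I,j})$ induced by $I$, with an edge $uv$ added;
\item the graph $\Gamma(F\setminus E_{I,j})$, with the subpath from $u$ to $v$ replaced by this edge $uv$.
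\end{itemize}
The first has treewidth at most $w+1$. So does the second, by induction, since it is a minor of $\Gamma(F\setminus E_{I,j})$. The two graphs intersect in the edge $uv$ and its ends, and their union contains $\Gamma(F)$. This proves the claim.
\end{proof}

In a split set, some link of each element passes over $m$. For fixed $i$, the $i$th links over $m$ are nested, so they merely reverse an order. This allows us to shorten the chain.

\begin{prop}\label{prop:chain}
For every $q\ge0$ there is an integer $K_q$ such that, in every $q$-chain, $E$ can be partitioned into $K_q$ sets $F$ with $\tw(\Gamma(F))\le w_q:=3\cdot2^q-2$.
\end{prop}

\begin{proof}
For $q=0$ there are no chords, and $K_0=1$ works. Let $q\ge1$. We show that every split set can be partitioned into $2qK_{q-1}$ sets $F$ with $\tw(\Gamma(F))\le 2w_{q-1}+1$. Since $w_q=2w_{q-1}+2$, Lemma~\ref{lem:split} then gives the result with $K_q=2q(8q)^qK_{q-1}$.

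Consider a set that is split at $m$. Divide it into $2q$ classes according to the side of $m$ that contains $x_0(e)$ and the least $i$ for which $x_i(e)$ is on the other side. Let $S$ be a non-empty class. After reflecting $\R$ if necessary, we have
\[
x_0(e)<m<x_q(e)\quad\text{and}\quad x_{i-1}(e)<m<x_i(e)\qquad\text{for all }e\in S.
\]
If $e,e'\in S$ and $x_{i-1}(e)<x_{i-1}(e')$, then $x_i(e)>x_i(e')$, because $x_i$ is injective and the $i$th links do not interleave. So there is a decreasing bijection $\rho\colon\R\to\R$ with $\rho\circ x_{i-1}=x_i$ on $S$. Since $\rho$ preserves non-interleaving, the maps
\[
\rho\circ x_0,\ \dots,\ \rho\circ x_{i-1}=x_i,\ x_{i+1},\ \dots,\ x_q
\]
form a $(q-1)$-chain on $S$ with point set $X'=X\cup\rho(X)$. Write $\Gamma'(F)$ for its graphs. By induction, $S$ can be partitioned into $K_{q-1}$ sets $F$ with $\tw(\Gamma'(F))\le w_{q-1}$. It remains to show that, up to parallel edges, $\Gamma'(F)\boxtimes K_2$ contains a subdivision of $\Gamma(F)$.

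Send $v\in X$ to $\rho(v)^1$ if $v<m$, and to $v^2$ if $v>m$. The chord of $e\in F$ is represented by the edge from $\rho(x_0(e))^1$ to $x_q(e)^2$. This edge exists whether or not $\rho(x_0(e))=x_q(e)$. The path edges to the left of $m$ are represented by internally disjoint subpaths of the first copy of the path on $X'$, and those to the right of $m$ by subpaths of the second copy.

One path edge passes over $m$. Each of its ends is sent to the leftmost used vertex of the respective copy. We represent this edge by walking left to $(\min X')^1$, stepping to $(\min X')^2$, and walking right. This completes the subdivision.
\end{proof}

\section{The basis number of 1-planar graphs}\label{sec:main}

We begin with the lower bound, which shows that 3-connectivity does not help. It strengthens \cite[Theorem~4.1]{BBBMM}, and its order of growth is optimal by Theorem~\ref{thm:Knauer}. The final count is a variant of the girth bound of Banks and Schmeichel~\cite{BS}.

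\begin{thm}\label{thm:three}
For every integer $\ell\ge1$ there is a simple 3-connected cubic IC-planar graph $G$ with $2^{O(\ell)}$ vertices and $b(G)\ge\ell$.
\end{thm}

\begin{proof}
By a theorem of Erd\H{o}s and Sachs~\cite{ES}, there is a connected cubic graph with girth at least $6\ell$ and $2^{O(\ell)}$ vertices. Let $H_0$ be a 2-edge-connected component of it that is incident with at most one bridge, and let $m=|E(H_0)|$. All vertices of $H_0$ have degree 3, except possibly one of degree 2. So $H_0$ is 2-connected and $\beta(H_0)\ge m/3$. Draw $H_0$ with straight edges in general position, and subdivide it into a 1-plane graph $H_1$ with $O(m^2)$ edges.

Obtain $H_2$ by replacing every edge $st$ of $H_1$ with a \emph{diamond}, which has two new vertices $p,r$ and the edges $sp,sr,pr,pt,rt$. This graph is again 1-planar, because a diamond can be overlaid with its dual. Indeed, suppose that $st$ crosses $s't'$. Draw the diamond of $st$ along $st$, with $p$ facing $s'$. Put $p'$ inside the triangle $spr$ and $r'$ inside the triangle $tpr$. Then $s'p',s'r',p'r',p't',r't'$ can be drawn so that they cross only $sp,pt,pr,sr,rt$, respectively.

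The graph $H_2$ is 2-connected, since $H_1$ is. It is also 3-edge-connected. A cut that splits $V(H_1)$ separates the ends of at least two diamonds, and so has at least four edges. Any other cut separates $p$ or $r$ from $\{s,t\}$ in some diamond, and so has at least three edges.

Obtain $G$ by replacing each vertex $v$ of $H_2$ with a small uncrossed cycle that has one vertex on each edge at $v$. Then $G$ is simple, cubic and IC-planar, and it has $O(m^2)$ vertices. A cut of $G$ with at most two edges must split one of the small cycles, since $H_2$ is 3-edge-connected. It then consists of two edges of this cycle, so the corresponding vertex is a cutvertex of $H_2$, a contradiction. Hence $G$ is 3-edge-connected, and being cubic it is 3-connected.

Contracting the small cycles returns $H_2$. Contracting $sp$ and $sr$ turns a diamond into a double edge. By further contractions we reach the graph $H$ obtained from $H_0$ by doubling every edge. Identifying parallel edges gives a linear map from $\cC(H)$ onto $\cC(H_0)$. So in any basis of $\cC(H)$ at least $m/3$ members have a non-empty image, and each of these has at least $6\ell$ edges. The charges of the $2m$ edges of $H$ therefore sum to at least $2\ell m$. By Fact~\ref{fact:basic}, $b(G)\ge b(H)\ge\ell$.
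\end{proof}

\subsection{Plane spanning trees and high connectivity}

We now apply Proposition~\ref{prop:chain} to a curve that runs around a plane spanning tree.

\begin{prop}\label{prop:tree}
For every $k$ there is a constant $B_k$ with the following property. If $G$ is drawn with a plane spanning tree $T$, and every edge outside $T$ has at most $k$ crossings, then $b(G)\le B_k$.
\end{prop}

\begin{proof}
Greedily colour the edges outside $T$ with $k+1$ colours so that edges of the same colour do not cross. Refine each colour class according to the number $j\in\{0,\dots,k\}$ of crossings with $T$. Let $E$ be one of the resulting $(k+1)^2$ classes, and put $q=2j+1$.

A sufficiently thin neighbourhood of $T$ is a disc. Its boundary $\gamma$ is crossed by each $e\in E$ once near each end of $e$, and twice near each crossing of $e$ with $T$. Call these points $x_0(e),\dots,x_q(e)$, in their order along $e$. For fixed $i$, the parts of the edges $e\in E$ between $x_{i-1}(e)$ and $x_i(e)$ are pairwise disjoint. They all lie outside $\gamma$ if $i$ is odd, and inside $\gamma$ if $i$ is even. So the ends of two such parts never alternate along $\gamma$. Cut $\gamma$ at an unused point next to a vertex of $T$, and identify the rest with $\R$. This gives a $q$-chain, where $X$ is the set of all points $x_i(e)$.

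By Proposition~\ref{prop:chain} and Theorem~\ref{thm:GG}, we can partition $E$ into $K_q$ sets $F$ with $b(\Gamma(F))\le f(w_q)$. Fix such a set $F$. The curve $\gamma$ follows a closed walk $W$ in $T$ that uses each edge twice. Assign to each point $p\in X$ the last visit to a vertex that $W$ makes at or before $p$. In particular, $x_0(e)$ and $x_q(e)$ are assigned visits to the two ends of $e$. Map each path edge of $\Gamma(F)$ to the sum of the edges of the corresponding subwalk of $W$, and map the chord of $e$ to $e$. Closed walks are sent to closed walks, so we obtain a linear map $\psi\colon\cC(\Gamma(F))\to\cC(G)$.

Each edge of $G$ occurs in the images of at most two edges of $\Gamma(F)$. Hence the image $\cB_F$ of an $f(w_q)$-basis of $\Gamma(F)$ has all charges at most $2f(w_q)$. For $e\in F$, consider the cycle formed by the chord of $e$ and the subpath between its ends. Its image is an Eulerian subgraph whose only edge outside $T$ is $e$, so it is the fundamental cycle of $e$. Thus $\cB_F$ generates the fundamental cycles of all edges in $F$.

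The union of the families $\cB_F$, over all classes $E$ and all their parts $F$, therefore generates $\cC(G)$. We may take $B_k=2(k+1)^2\max_{q\le 2k+1}K_qf(w_q)$.
\end{proof}

With Lemma~\ref{lem:delete}, this extends from trees to forests.

\begin{thm}\label{thm:forest}
For every $k\ge1$ there is a constant $C_k$ with the following property. If a $k$-plane graph $G$ has a plane spanning subgraph with at most $d$ components, then $b(G)\le C_k\log(d+1)$.
\end{thm}

\begin{proof}
We may assume that $G$ is connected. Let $T$ be a plane spanning forest with at most $d$ components. We enlarge $T$ to a plane tree by drawing new edges.

Process each edge $e$ of $G$ outside the original forest once. The points where $e$ meets the current forest $T$, including the two ends of $e$, cut $e$ into pieces. Go through these pieces in turn. If the ends of a piece lie in different components of $T$, join these components by a new edge that runs right next to the piece, and add it to $T$. Where the piece ends at a crossing, attach the new edge by subdividing the crossed edge of $T$. The forest stays plane, and afterwards the ends of $e$ lie in the same component. An edge outside $T$ gains at most one crossing for each of its crossings with $e$.

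In the end we have a drawn graph $G^+$ with a plane spanning tree $T$, in which each edge outside $T$ has at most $2k$ crossings. So $b(G^+)\le B_{2k}$. We drew fewer than $d$ new edges and made fewer than $2d$ subdivisions. Deleting fewer than $3d$ edges from $G^+$ therefore leaves a subdivision of $G$, possibly with isolated vertices. By Lemma~\ref{lem:delete} and Fact~\ref{fact:basic},
\[
b(G)\le cB_{2k}\log(6d)\le 3cB_{2k}\log(d+1).\qedhere
\]
\end{proof}

The dependence on $d$ is optimal already for $k=1$. Every drawn graph with at most $d$ vertices has a plane spanning subgraph with at most $d$ components, and for large $d$ Theorem~\ref{thm:three} provides such a graph with basis number $\Omega(\log d)$.

Noguchi, Ota and Suzuki~\cite{NOS} proved that every 4-connected 1-plane graph has a plane spanning tree. For completeness, the next proof includes a short argument for this that uses only edge-connectivity.

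\begin{thm}\label{thm:four}
Every 4-edge-connected 1-planar graph $G$, and hence every 4-connected one, satisfies $b(G)\le B_1$.
\end{thm}

\begin{proof}
Fix a 1-plane drawing of $G=(V,E)$, and let $n=|V|$. The crossing pairs and the single uncrossed edges partition $E$ into classes of size at most 2. The plane subgraphs are the independent sets of the associated partition matroid. Let $r_2$ be its rank function, and let $r_1$ be that of the graphic matroid of $G$. By the matroid intersection theorem~\cite{Edm}, the largest plane forest has
\[
\min_{A\subseteq E}\ \bigl(r_1(A)+r_2(E\setminus A)\bigr)
\]
edges. If $(V,A)$ has $t$ components, then $r_1(A)=n-t$. If $t\ge2$, then at least $4t/2$ edges join different components, so $r_2(E\setminus A)\ge t$. The minimum is therefore at least $n-1$. So there is a plane spanning tree, and Proposition~\ref{prop:tree} applies.
\end{proof}

\subsection{Locally maximal graphs}\label{sec:locmax}

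In this subsection graphs are simple, and 2-connected graphs have at least three vertices. It is shown in \cite[Section~4.3]{BBBMM} that full-crossing 1-plane graphs have a 3-basis. That proof chooses a basis for the $K_4$ at each crossing so that no edge receives charge 2 from both of its sides. We refine this method to leave some room at one prescribed edge, and then glue full-crossing pieces along such edges.

A \emph{kite} is the $K_4$ formed by the diagonals and sides of a crossing in a full-crossing graph. Write $s_i=u_iu_{i+1}$ for its sides. For $i\ne j$, let $Z_{ij}$ be the cycle of the kite whose sides are exactly $s_i$ and $s_j$. Thus $Z_{01}$ and $Z_{23}$ are the triangles on $u_0u_2$, while $Z_{12}$ and $Z_{30}$ are the triangles on $u_1u_3$. The cycles $Z_{02}$ and $Z_{13}$ use both diagonals.

\begin{lem}\label{lem:kite}
Suppose that two sides of a kite are called heavy and one diagonal is marked. Then the kite has a 3-basis in which the heavy sides have charge 2, the other sides have charge 1, and the marked diagonal has charge at most 2.
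\end{lem}

\begin{proof}
For any ordering $(h,i,j,l)$ of the four indices, the cycles $Z_{hi},Z_{ij},Z_{jl}$ are independent and so form a basis. They give charge 2 to $s_i,s_j$ and charge 1 to $s_h,s_l$. By symmetry there are two cases. If $s_1,s_2$ are heavy, then the ordering $(0,1,2,3)$ gives the diagonals charges 2 and 1. If $s_0,s_2$ are heavy, then $(1,0,2,3)$ gives them charges 3 and 1, and $(3,0,2,1)$ gives them charges 1 and 3.
\end{proof}

\begin{lem}\label{lem:piece}
Let $G$ be a 2-connected full-crossing 1-plane graph with an uncrossed edge $e$. Then $\cC(G)$ has a generating family with all charges at most 3, such that exactly two members $Y_1,Y_2$ contain $e$ and $Y_1+Y_2$ is a sum of other members.
\end{lem}

\begin{proof}
The ends of each diagonal are joined by two internally disjoint paths of sides, so the skeleton $S$ is 2-connected. Hence the faces of $S$ are bounded by cycles, and each edge of $S$ lies on two faces. Every face is either empty or filled by one kite. If some face is empty, let $\cK$ be the set of all kites. Otherwise choose one \emph{special} kite, and let $\cK$ be the set of all other kites.

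Let $\cK'\subseteq\cK$ be non-empty. It does not fill all faces, so the boundaries of its faces sum to a non-empty Eulerian subgraph, say with $r\ge2$ edges. The kites of $\cK'$ therefore have $(4|\cK'|+r)/2\ge2|\cK'|+1$ distinct sides. By Hall's theorem, we can choose two heavy sides for each kite in $\cK$ so that no edge is chosen twice and $e$ is not chosen.

\medskip\noindent\textbf{Case 1:} There is no special kite. Take the boundary of every empty face and the basis of Lemma~\ref{lem:kite} for every kite, with the marks chosen arbitrarily.

\medskip\noindent\textbf{Case 2:} There is a special kite, with vertices $u_0,\dots,u_3$. In each kite containing $u_1$, consider the triangle that uses the two sides at $u_1$. Let $Z$ be the sum of these triangles. Since no face is empty, the sides cancel, and $Z$ consists of one diagonal from each kite at $u_1$. Take $Z$, the triangles $Z_{30}$ and $Z_{12}$ of the special kite, and the basis of Lemma~\ref{lem:kite} for every kite in $\cK$. In a kite that has a diagonal in $Z$, we mark that diagonal. The triangle $Z_{01}$ of the special kite is the sum of $Z$ and triangles of other kites. So our family also generates the basis $Z_{30},Z_{01},Z_{12}$ of the special kite.

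\medskip
In both cases the family generates all face boundaries of $S$, and hence $\cC(S)$. For each diagonal it also generates a triangle that contains no other crossed edge. So it generates $\cC(G)$. Diagonals have charge at most 3. An edge of $S$ receives charge 2 from a face in which it is heavy, and charge 1 from an incident face in which it is not. So its charge is at most 3, and $e$ lies in exactly two members $Y_1,Y_2$, one from each of its faces.

The boundary of each face is a sum of members chosen for that face. For the special kite, it is $Z_{30}+Z_{12}$. For the two faces at $e$, these sums must use $Y_1$ and $Y_2$, respectively. As all face boundaries add up to $\emptyset$, it follows that $Y_1+Y_2$ is a sum of other members.
\end{proof}

\begin{thm}\label{thm:locmax}
Every locally maximal 1-plane graph $G$ satisfies $b(G)\le3$.
\end{thm}

\begin{proof}
We use induction on the number of vertices. Induced subgraphs are locally maximal, so by Fact~\ref{fact:basic} we may assume that $G$ is 2-connected. Choose a locally maximal drawing with the fewest crossings. Then every side $u_iu_{i+1}$ of a crossing $x$ is uncrossed, since otherwise we could redraw it without crossings along $u_ix$ and $xu_{i+1}$.

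Call an uncrossed edge \emph{separating} if deleting its two ends disconnects the graph. We claim that an induced subgraph with no separating edge is full-crossing. To see this, consider one of its crossings $x$, and the closed curve formed by $u_0x$, $xu_1$ and the side $u_1u_0$. No edge crosses this curve, and $u_2$ and $u_3$ lie in the same region of its complement. The other region contains no vertex, because $u_0u_1$ is not separating. By simplicity it contains no edge either, so it is a cell. The same holds for the other three sides, which proves the claim. In particular, if $G$ has no separating edge, then Lemma~\ref{lem:piece} gives $b(G)\le3$.

Otherwise choose a separating edge $e=uv$ and the vertex set $A$ of a component of $G-\{u,v\}$ so that $|A|$ is minimum. Put $G_1=G-A$ and $G_2=G[A\cup\{u,v\}]$. Both graphs are 2-connected. An edge of $G_2$ that is crossed in $G$ has an end in $A$, so the $K_4$ of its crossing lies in $G_2$. Hence the uncrossed edges of $G_2$ are uncrossed in $G$.

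Suppose that $G_2$ has a separating edge $u'v'$. It differs from $e$, as $G[A]$ is connected, so it has an end in $A$. Since $u$ and $v$ are adjacent, some component of $G_2-\{u',v'\}$ contains neither of them. This component is smaller than $A$ and is also a component of $G-\{u',v'\}$, contrary to our choice. So $G_2$ is full-crossing.

By induction, $G_1$ has a 3-basis $\cB_1$. Some $Y\in\cB_1$ contains $e$, because $e$ lies on a cycle of $G_1$. Let $\cB_2$ be the family given by Lemma~\ref{lem:piece} for $G_2$ and $e$. Every cycle of $G$ lies in $\cC(G_1)+\cC(G_2)$, so $\cB_1$ and $\cB_2$ together generate $\cC(G)$. Replace the two members $Y$ and $Y_1$ by the single member $Y+Y_1$. The new family still generates $Y_1$, which is a sum of the remaining members of $\cB_2$, and therefore it also generates $Y$. The charge of $e$ is now at most $2+1$. Every other edge keeps its charge from $\cB_1$ or $\cB_2$.
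\end{proof}

A missing side of a crossing can always be added to a drawing, so the theorem applies to all maximal 1-planar graphs. By Mac Lane's criterion, equality holds whenever $G$ is not planar. This includes the graphs formed by gluing copies of $K_{2,2,2,2}$ along an edge, which were suspected in \cite{BBBMM} to have basis number 4.

\subsection{Examples without a 3-basis}

Finally, we show that Theorem~\ref{thm:locmax} extends neither to poppy graphs nor to 4-connected graphs.

\begin{thm}\label{thm:examples}
There is a simple poppy 1-plane graph $G_1$ with connected skeleton and $b(G_1)=4$. There is also a simple 4-connected 1-plane graph $G_2$ with $b(G_2)\ge4$.
\end{thm}

\begin{proof}
Take the surface $|x|+|y|+|z|=3$ of an octahedron, and divide each facet into nine congruent equilateral triangles. This gives a triangulation $\Delta$ with 72 triangles, whose vertices are the 38 integer points of the surface. Six vertices have degree 4, and 32 have degree 6. Every 3-cycle of $\Delta$ bounds a face, so $\Delta$ is 4-connected.

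The twelve planes $x\pm y\pm z\in\{-2,0,2\}$ meet the surface in twelve closed curves, which we call \emph{strands}. The strands cross in pairs at the midpoints of the edges of $\Delta$, and these crossings cut each strand into 18 \emph{arcs}. The regions of this arrangement are 72 triangles, one inside each face of $\Delta$, and 38 \emph{large} regions, one around each vertex of $\Delta$. Of the large regions, six are quadrilaterals and 32 are hexagons. Each of the 216 arcs borders one triangle and one large region.

The arcs around any region lie on distinct strands. This is clear for the triangles. For the large regions, by symmetry it suffices to look at $(1,1,1)$, $(2,1,0)$ and $(3,0,0)$. There the four forms $x\pm y\pm z$ take the values $(3,1,1,-1)$, $(3,3,1,1)$ and $(3,3,3,3)$. A form with value $\pm1$ contributes one arc from each of two strands, and a form with value 3 contributes one arc.

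Put a vertex in the middle of each arc, and join consecutive vertices along each strand. This gives a 1-plane drawing of twelve disjoint 18-cycles. Both graphs are built from it by adding \emph{inner} vertices in regions and joining them to vertices on the boundary of their region. Contracting the twelve cycles in $G_i$ thus gives a connected simple bipartite graph $H_i$ with $b(H_i)\le b(G_i)$. Every member of a basis of $\cC(H_i)$ has at least four edges, so the charges sum to at least $4\beta(H_i)$.

\medskip\noindent\textbf{The graph $G_1$.}
Add one vertex in each of the 110 regions, and join it to all vertices on the boundary of that region. Every crossing is then surrounded by an uncrossed 8-cycle, so $G_1$ is poppy and its skeleton is connected. By \cite[Section~4.2]{BBBMM}, a 1-plane graph with connected skeleton has basis number at most 4.

The graph $H_1$ has 122 vertices and 432 edges, so $4\beta(H_1)=1244$. The charges of the edges at any vertex have an even sum. In a 3-basis, each of the 72 inner vertices of degree 3 would therefore have an edge of charge at most 2. These edges are distinct, so the charges would sum to at most $3\cdot432-72=1224$. This contradiction shows that $b(G_1)=4$.

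\medskip\noindent\textbf{The graph $G_2$.}
Leave the triangles empty. In a large region with boundary vertices $v_1,\dots,v_s$ in cyclic order, add a vertex $p$ joined to all of them. Add a vertex $a$ between the edges $pv_1$ and $pv_2$, and join it to $v_s,v_1,v_2,v_3$. Here $av_s$ crosses $pv_1$ and $av_3$ crosses $pv_2$. If $s=6$, also add a vertex $a'$ between $pv_4$ and $pv_5$, and join it to $v_3,v_4,v_5,v_6$ in the same way. The drawing is 1-plane. The graph $H_2$ has $12+6\cdot2+32\cdot3=120$ vertices and $6\cdot8+32\cdot14=496$ edges. Since $4\beta(H_2)=1508>3\cdot496$, we have $b(G_2)\ge4$.

It remains to check that $G_2$ is 4-connected. The inner and boundary vertices of a large region induce a connected subgraph, which we call a \emph{gadget}. The gadgets partition $V(G_2)$, and gadgets around adjacent vertices of $\Delta$ are joined by an edge. Let $R$ be a set of at most three vertices. As $\Delta$ is 4-connected, all gadgets that avoid $R$ lie in one component of $G_2-R$.

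From every vertex $v\notin R$ there are four paths that share only $v$ and that each meet four gadgets. If $v$ is inner, go to four of its neighbours and follow their strands for three steps. Otherwise, follow the strand of $v$ for three steps in each direction. For the other two paths, go through two inner neighbours of $v$ to two further boundary vertices of its gadget, and follow their strands for three steps. These paths have the stated properties because a strand meets each gadget at most once. One of them avoids $R$, and it meets a gadget that avoids $R$. So $G_2-R$ is connected.
\end{proof}

Table~\ref{tab:summary} compares our results with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{1-planar graphs} & \textbf{Previously known} & \textbf{This paper}\\ \hline\hline
3-connected & $O(\log n)$ \cite{Kna} & $\Theta(\log n)$ (Thm.~\ref{thm:three})\\ \hline
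4-connected & $O(\log n)$ \cite{Kna} & bounded, at least 4 (Thms.~\ref{thm:four}, \ref{thm:examples})\\ \hline
connected skeleton & 3 or 4 \cite{BBBMM} & 4 (Thm.~\ref{thm:examples})\\ \hline
poppy & 3 or 4 \cite{BBBMM} & 4 (Thm.~\ref{thm:examples})\\ \hline
locally maximal & 3 or 4 \cite{BBBMM} & 3 (Thm.~\ref{thm:locmax})\\ \hline
\end{tabular}
\caption{The largest basis number in several classes of 1-planar graphs.}
\label{tab:summary}
\end{table}

\section{Conclusion}\label{sec:conclusion}

The $t$-connected 1-planar graphs have bounded basis number exactly when $t\ge4$. The largest basis number is 3 for locally maximal graphs, and it is 4 for poppy graphs and for graphs with a connected skeleton. Some quantitative questions remain.

\begin{itemize}
\item We have not determined the best constant in Theorem~\ref{thm:four}. Our proof gives a very large one, while our lower bound is 4. Does every 4-connected 1-planar graph have a 4-basis? Does every 5-connected one have a 3-basis?
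\item One can take $f(w)=O(w^5)$ in Theorem~\ref{thm:GG}; see \cite{GG,MMY}. Our proof then gives $B_k=2^{O(k^2\log k)}$. What is the true growth in $k$ of the basis number of $k$-plane graphs with a plane spanning tree?
\end{itemize}

\end{document}
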